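\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Od}{\mathbb{O}}
\newcommand{\dz}[1]{|#1|_{\Z}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sq}{sq}

\begin{document}

\title{The Periodic Isoperimetric Conjecture of\\ Khot and Moshkovitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide the conjecture of Khot and Moshkovitz on the noise stability of periodic sets. At every correlation $1/2\le\rho<1$, and at the surface area endpoint, it is true in dimension $2$ and false in every dimension $n\geq3$.

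Call $\Omega\subseteq\R^n$ periodic if $-\Omega=\Omega^c$ and $\Omega+e_i=\Omega^c$ for each standard basis vector $e_i$. The conjectured optimizer is $B=\{x\colon\sin(\pi(x_1+\cdots+x_n))\geq0\}$, and Heilman showed that $B$ minimizes Gaussian surface area up to a factor $1-6\cdot10^{-9}$. We prove
$$\int_{\partial\Omega}\gamma_n(x)dx\geq(1-1.074\cdot10^{-17})\int_{\partial B}\gamma_n(x)dx,$$
and we show that $1.074$ cannot be replaced by $1.073$. As $n\to\infty$, the best constant in dimension $n$ tends to $\sqrt\kappa$, where $\kappa$ is the harmonic mean of the periodized Gaussian density. We also find the least noise sensitivity of a periodic set up to a factor $1+O(1/n)$, uniformly in $\rho$. Finally, we prove the Euclidean analogue of the conjecture exactly, in all dimensions and at all noise rates.
\end{abstract}
\maketitle

\section{Introduction}

Khot and Moshkovitz \cite{KM} proposed a candidate hard instance for the Unique Games problem of \cite{Khot}, and they connected its soundness to an isoperimetric question about periodic subsets of Gaussian space. Later work on unique games took other routes. Eldan and Moshkovitz \cite{EM} gave a reduction based on ordinary half spaces, and a proof of the Unique Games Conjecture was announced in \cite{OAI}. To our knowledge the isoperimetric question has remained open, and the best result on it is due to Heilman \cite{H}. We answer the question in the form stated in \cite{H}.

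Throughout, $n\geq2$, all sets are measurable, and sets that differ by a null set are identified. We write $\gamma_n(x):=(2\pi)^{-n/2}e^{-\|x\|_2^2/2}$ and $f_\Omega:=1_\Omega-1_{\Omega^c}$.

\begin{definition}[\textbf{Gaussian Surface Area}]
If $\Omega\subseteq\R^n$ has locally finite perimeter, let $\partial\Omega$ be its reduced boundary, let $N$ be its exterior unit normal, and put
$$\Per(\Omega):=\int_{\partial\Omega}\gamma_n(x)dx.$$
For all other sets put $\Per(\Omega):=\infty$.
\end{definition}

\begin{definition}[\textbf{Noise Sensitivity}]
Given independent standard Gaussian vectors $X,Y\in\R^n$, put $X':=\rho X+\sqrt{1-\rho^2}\,Y$ and
$$\NS_\rho(\Omega):=\P\big(f_\Omega(X)\neq f_\Omega(X')\big).$$
\end{definition}

If $-\Omega=\Omega^c$, then the noise stability $\P(X\in\Omega,\,X'\in\Omega)$ equals $\frac12(1-\NS_\rho(\Omega))$. So maximizing stability is the same as minimizing sensitivity.

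\subsection{The Khot-Moshkovitz Conjecture}

\begin{definition}[\textbf{Periodic Sets and Half Spaces}]
A set $\Omega\subseteq\R^n$ is \emph{periodic} if $-\Omega=\Omega^c$ and $\Omega+e_i=\Omega^c$ for $1\le i\le n$. The \emph{periodic half spaces} are the sets $\{x\colon\sin(\pi(\pm x_1\pm\cdots\pm x_n))\geq0\}$. They all have the same surface area and noise sensitivity, and $B$ denotes the one with all signs positive.
\end{definition}

\begin{conj}[\cite{KM}, as stated in \cite{H}]\label{conj1}
If $\Omega$ is periodic and $1/2<\rho<1$, then $\NS_\rho(\Omega)\geq\NS_\rho(B)$.
\end{conj}

\begin{conj}[\textbf{Endpoint Case} \cite{H}]\label{conj2}
If $\Omega$ is periodic, then $\Per(\Omega)\geq\Per(B)$.
\end{conj}

The main theorem of \cite{H} states that periodic sets with smooth boundary satisfy
\begin{equation}\label{heil}
\Per(\Omega)\geq(1-6\cdot10^{-9})\Per(B)+\int_{\partial\Omega}\Big(1-\frac{\|N(x)\|_1}{\sqrt n}\Big)\gamma_n(x)dx.
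\end{equation}

\subsection{Our Contribution}

Define
$$q:=e^{-2\pi^2}=2.6752\ldots\cdot10^{-9},\qquad p(x):=\sum_{k\in\Z}\gamma_1(x+k),\qquad\kappa:=\Big(\int_0^1\frac{dx}{p(x)}\Big)^{-1}.$$
The number $\kappa$ is close to $1-2q^2$. If $\phi$ is an odd smooth function with $\phi'>0$ and $\phi(x+1)=\phi(x)+1$, then
$$\Omega_\phi:=\{x\in\R^n\colon\sin(\pi(\phi(x_1)+\cdots+\phi(x_n)))\geq0\}$$
is a periodic set with smooth boundary. All of our counterexamples have this form.

\begin{theorem}[\textbf{Main Theorem; Sharp Version of Conjecture \ref{conj2}}]\label{thm1}
Let $I_n$ be the infimum of $\Per(\Omega)$ over periodic sets $\Omega\subseteq\R^n$.
\begin{itemize}
\item[(a)] $I_2=\Per(B)$, and the periodic half spaces are the only minimizers.
\item[(b)] For every $n\geq3$,
$$I_n=\sqrt{\kappa n}\,\Big(1-\frac{\theta_n\,q^2}{n-1}\Big)\qquad\text{with}\quad|\theta_n-1|\leq10^{-4}.$$
Consequently $I_n/\Per(B)\to\sqrt\kappa$ as $n\to\infty$, and for every $n\ge3$,
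\begin{equation}\label{ratio}
\Big|\frac{I_n}{\Per(B)}-\Big(1-\frac{n}{n-1}q^2\Big)\Big|\leq10^{-4}q^2.
\end{equation}
\end{itemize}
\end{theorem}

So Conjecture \ref{conj2} fails for every $n\geq3$. Since $\frac32q^2=1.07357\ldots\cdot10^{-17}$, every periodic set satisfies
$$\Per(\Omega)\geq(1-1.074\cdot10^{-17})\Per(B),$$
and this becomes false in $\R^3$ if $1.074$ is replaced by $1.073$. Remark \ref{rkrobust} gives a version with the last term of \eqref{heil}.

The same dichotomy holds at every correlation.

\begin{theorem}[\textbf{Resolution of Conjecture \ref{conj1}}]\label{thm2}
Let $1/2\leq\rho<1$.
\begin{itemize}
\item[(a)] If $\Omega\subseteq\R^2$ is periodic, then $\NS_\rho(\Omega)\geq\NS_\rho(B)$, with equality only for periodic half spaces.
\item[(b)] If $n\geq3$ and $\phi(x)=x-\epsilon\sin2\pi x$, then $\NS_\rho(\Omega_\phi)<\NS_\rho(B)$ for all sufficiently small $\epsilon>0$.
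\end{itemize}
\end{theorem}

To say what replaces Conjecture \ref{conj1}, let $\Od$ be the set of odd integers, and define
$$\sigma(t):=\sum_{k\in\Od}\frac{2}{\pi^2k^2}\big(1-e^{-\pi^2k^2t}\big),\qquad\phi_*(x):=\int_0^x\frac{\kappa\,dy}{p(y)}.$$

\begin{theorem}[\textbf{Corrected Versions of Conjecture \ref{conj1}}]\label{thm3}
Let $1/2\leq\rho<1$ and let $\Omega\subseteq\R^n$ be periodic.
\begin{itemize}
\item[(a)] $\NS_\rho(\Omega)\geq(1-2.01\,q^{(1+\rho)/2})\NS_\rho(B)\geq(1-10^{-6})\NS_\rho(B)$.
\item[(b)] There is an absolute constant $C$ such that, for $n\geq3$,
$$\NS_\rho(\Omega)\geq\Big(1-\frac3n\Big)\sigma(\kappa n(1-\rho)),\qquad\NS_\rho(\Omega_{\phi_*})\leq\Big(1+\frac Cn\Big)\sigma(\kappa n(1-\rho)).$$
\end{itemize}
\end{theorem}

Thus, if $n\to\infty$ and $n(1-\rho)\to t\in(0,\infty)$, the least noise sensitivity tends to $\sigma(\kappa t)$, whereas $\NS_\rho(B)$ tends to $\sigma(t)$.

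When the starting point is uniform instead of Gaussian, no correction is needed. Let $U$ be uniform on $[-\frac12,\frac12]^n$ and independent of $Y$, and put
$$\ES_t(\Omega):=\P\big(f_\Omega(U)\neq f_\Omega(U+\sqrt{2t}\,Y)\big).$$

\begin{theorem}[\textbf{Euclidean Version of Conjecture \ref{conj1}}]\label{thm4}
Let $t>0$, and suppose $\Omega+e_i=\Omega^c$ for $1\le i\le n$. Then $\ES_t(\Omega)\geq\ES_t(B)=\sigma(nt)$. Equality holds exactly for the translates of periodic half spaces.
\end{theorem}

The noise stability estimates of \cite{H}, both Gaussian and Euclidean, are asymptotic as the noise tends to zero, with errors depending on $\Omega$. Theorems \ref{thm3} and \ref{thm4} have no such errors.

\begin{remark}
For fixed $n\geq3$ we do not identify the exact minimizers, and we determine the minimum values only to the accuracy stated above.
\end{remark}

\subsection{Background on Gaussian Isoperimetry}

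Half spaces minimize Gaussian surface area at fixed Gaussian volume \cite{B75,ST}, and they maximize noise stability \cite{B85}. These theorems take no account of periodicity. For example, they give only $I_n\geq(2\pi)^{-1/2}$, while $I_n$ is about $\sqrt n$. The symmetrization result that we use instead is the rearrangement inequality on the circle \cite{BT,FL}. We also use Ledoux's bound \cite{L} for noise sensitivity in terms of surface area.

\subsection{Method of Proof of the Main Results}

Heilman's proof of \eqref{heil} projects $\partial\Omega$ onto the facets of the unit cube. We keep this idea, but we give each coordinate line its own weight, in the manner of a calibration. The weights come from an integral identity, and they cancel the first order oscillation of $p$. The sets $\Omega_\phi$ give a matching upper bound. The pair $(\kappa,\phi_*)$ is familiar from one-dimensional homogenization, as the effective coefficient and the harmonic coordinate.

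Theorem \ref{thm4} reduces to the circle by the arithmetic-geometric mean inequality, applied to Fourier multipliers. Theorem \ref{thm3} combines this reduction with a comparison of quadratic forms in one variable. Theorem \ref{thm2}(b) is a first variation computation.

In the plane we prove a stability estimate for Theorem \ref{thm4} that absorbs the Gaussian weight. We pass to small noise by subadditivity, as Kindler and O'Donnell \cite{KO} did for rotation sensitivity. One of the error terms is controlled by a nonlocal calibration of the kind used in \cite{C,Pa}.

\subsection{Other Related Work}

Periodic surfaces of area comparable to $\sqrt n$ also arise in the study of parallel repetition and foams \cite{FKO,KORW}. Metric cotype inequalities for $L_1$ \cite{MN,CWX} compare half-period shifts with small random shifts on discrete tori. For Boolean functions they give discrete analogues of Theorem \ref{thm4}, up to constant factors.

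\section{Poisson Summation and Theta Functions}

For $a>0$, Poisson summation expresses the periodized Gaussian density of variance $a$ as
$$\vartheta_a(x):=\frac1{\sqrt{2\pi a}}\sum_{k\in\Z}e^{-(x+k)^2/(2a)}=\sum_{k\in\Z}q^{ak^2}e^{2\pi ikx}.$$
In particular $p=\vartheta_1$, and
\begin{equation}\label{theta}
\|(\vartheta_a-1)^{(j)}\|_\infty\leq2.001(2\pi)^jq^a,\qquad a\geq3/4,\quad j=0,1,2.
\end{equation}
The boundary of $B$ consists of parallel hyperplanes at spacing $1/\sqrt n$, so
\begin{equation}\label{perB}
\Per(B)=\sum_{k\in\Z}\gamma_1(k/\sqrt n)=\sqrt n\,\vartheta_n(0).
\end{equation}

\begin{lemma}[\textbf{Jacobi Products}, {\cite[Chapter 21]{WW}}]
For $0<z<1$,
\begin{align}
\sum_{k\in\Z}z^{k^2}e^{2\pi ikx}&=\prod_{j\geq1}(1-z^{2j})(1+2z^{2j-1}\cos2\pi x+z^{4j-2}),\label{jac1}\\
\sum_{k\in\Od}z^{k^2}e^{\pi ikx}&=2z\cos\pi x\prod_{j\geq1}(1-z^{8j})\big((1-z^{8j})^2+4z^{8j}\cos^2\pi x\big).\label{jac2}
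\end{align}
\end{lemma}

\begin{lemma}\label{moments}
Regard $\xi:=\kappa/p-1$ and $\beta:=\kappa/p^2$ as functions of a standard Gaussian variable. Then $|(1-\kappa)-2q^2|\leq6q^3$, and
\begin{gather*}
|\xi|\leq2.01q,\qquad-\E\xi=\E\xi^2=1-\kappa,\qquad\Var\xi=\kappa(1-\kappa),\\
|\beta-1|\leq5q,\qquad\E\beta=1,\qquad\Var\beta\leq8q^2(1+8q).
\end{gather*}
\end{lemma}
\begin{proof}
We have $1/\kappa-1=\int_0^1(p-1)^2/p$ and $\int_0^1(p-1)^2=2\sum_{k\geq1}q^{2k^2}$. With \eqref{theta}, this gives the estimate for $\kappa$ and the pointwise bounds. A $1$-periodic function $h$ has Gaussian mean $\int_0^1hp$, so $\E(1+\xi)=\E(1+\xi)^2=\kappa$. The stated identities follow. Finally $\beta=(1+\xi)^2/\kappa$, so $\Var\beta\leq4\kappa^{-2}(1+2.01q)^2\Var\xi$.
\end{proof}

Call $f\colon\R^n\to\R$ \emph{antiperiodic} if $f(x+e_i)=-f(x)$ for all $i$. A locally square integrable antiperiodic function has an expansion $f=\sum_{k\in\Od^n}\widehat f(k)e^{\pi i\langle k,x\rangle}$, with $\sum|\widehat f(k)|^2=\int_{[0,1]^n}f^2$. The square wave $\sq(x):=\operatorname{sign}\sin\pi x$ has coefficients $2/(\pi ik)$.

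Whenever $\rho\in[1/2,1)$ is given, we write
$$\tau:=1-\rho,\qquad r:=q^{(1+\rho)/2}=qe^{\pi^2\tau},$$
and
\begin{equation}\label{mid}
X=M+Z/2,\qquad X'=M-Z/2.
\end{equation}
Here $M$ and $Z$ are independent Gaussian vectors, with independent coordinates of variances $(1+\rho)/2$ and $2\tau$ respectively.

\section{Sharp Version of the Isoperimetric Conjecture}

In this section $n\geq3$. Put $p_n(x):=\prod_jp(x_j)$. For periodic $\Omega$ we have $\Per(\Omega)=\int_{[0,1)^n\cap\partial\Omega}p_n$. Let $b:=1+5q$, and define
$$U_i(x):=n\int_0^{1/b}\prod_{j\neq i}\big(1-s\beta(x_j)\big)ds,\qquad V_i(x):=\sqrt{\beta(x_i)U_i(x)/n}.$$
By Lemma \ref{moments}, all factors in the integrand are nonnegative, and
\begin{equation}\label{Ubound}
(1+5q)^{-1}\leq U_i\leq(1-5q)^{-1}.
\end{equation}
The point of this definition is the identity
\begin{equation}\label{calib}
\sum_{i=1}^nV_i(x)^2=-\int_0^{1/b}\frac{d}{ds}\prod_{j=1}^n\big(1-s\beta(x_j)\big)ds=1-\prod_{j=1}^n\Big(1-\frac{\beta(x_j)}b\Big)\leq1.
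\end{equation}

\begin{lemma}[\textbf{Lower Bound}]\label{lower}
If $\Omega$ is periodic and $\Per(\Omega)<\infty$, then
$$\Per(\Omega)\geq\int_{\partial\Omega}\sum_{i=1}^nV_i|N_i|\,\gamma_n\,dx\geq\sqrt{\kappa n}\Big(1-\frac{(1+10^{-6})q^2}{n-1}\Big).$$
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{calib} and the Cauchy-Schwarz inequality.

The function $p_nV_i=\sqrt{\kappa U_i/n}\,\prod_{j\neq i}p(x_j)$ does not depend on $x_i$. On almost every line in the direction $e_i$, the function $f_\Omega$ is antiperiodic, so it has a jump with $x_i\in[0,1)$. Slicing \cite[Section 3.11]{AFP} therefore gives
$$\int_{[0,1)^n\cap\partial\Omega}p_nV_i|N_i|\,dx\geq\int_{[0,1)^{n-1}}p_nV_i\prod_{j\neq i}dx_j=\sqrt{\kappa/n}\;\E\sqrt{U_i(X)}.$$
The sum over $i$ is at least $\sqrt{\kappa n}\,\E\sqrt{U_n}$, where we abbreviate $U_n(X)$ to $U_n$.

By independence, $\E U_n=1-(1-1/b)^n\geq1-(5q)^n$. The derivative of $U_n$ with respect to $\beta(x_j)$ has absolute value at most
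$$n\int_0^{1/(1-5q)}s\big(1-(1-5q)s\big)^{n-2}ds=\frac1{(n-1)(1-5q)^2}.$$
The Efron-Stein inequality bounds the variance of a function of independent variables by the sum of its expected variances in the separate variables. Together with \eqref{Ubound}, it gives
$$\Var\sqrt{U_n}\leq\frac b4\Var U_n\leq\frac{b\Var\beta}{4(n-1)(1-5q)^4}\leq\frac{2q^2(1+40q)}{n-1}.$$
Since $(5q)^n\leq250q^3/(n-1)$, we obtain
$$\big(\E\sqrt{U_n}\big)^2=\E U_n-\Var\sqrt{U_n}\geq1-\frac{2q^2(1+165q)}{n-1}.$$
Taking square roots proves the lemma.
\end{proof}

\begin{lemma}[\textbf{Upper Bound}]\label{upper}
Let $\lambda:=n/(n-1)$ and $\phi(x):=x+\lambda(\phi_*(x)-x)$. Then
$$\Per(\Omega_\phi)\leq\sqrt{\kappa n}\Big(1-\frac{(1-10^{-4})q^2}{n-1}\Big).$$
\end{lemma}
\begin{proof}
Note that $\phi'=1+\lambda\xi$. Define
$$R(\zeta):=\Big(\frac1n\sum_{j=1}^n(1+\lambda\zeta_j)^2\Big)^{1/2},\qquad F(\zeta):=R(\zeta)\prod_{j=1}^n\frac{\kappa}{(1+\zeta_j)(1+\lambda\zeta_j)}.$$
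Use the coordinates $y_j=\phi(x_j)$ on $(\R/\Z)^n$, and evaluate $R$ and $F$ at $\zeta_j=\xi(x_j)$. Then $F=R\prod_jp(x_j)/\phi'(x_j)$. The boundary of $\Omega_\phi$ becomes the subtorus $H:=\{\sum y_j=0\}$, and its area element becomes $\sqrt nR\prod_j\phi'(x_j)^{-1}dy_1\cdots dy_{n-1}$. Hence $\Per(\Omega_\phi)/\sqrt n$ is the average of $F$ over $y\in H$. The average of $F$ over all $y\in(\R/\Z)^n$ is $\E R$, where $R$ is evaluated at $\zeta_j=\xi(X_j)$.

We first compare the two averages. On the complex polydisc $|\zeta_j|\leq1/4$ we have $|(1+\lambda\zeta_j)^2-1|<1$. So $F$ is holomorphic there, and $|F|\leq\frac{11}8(\frac{32}{15})^n$. Any $n-1$ coordinates of a uniform point of $H$ are independent and uniform. Thus each monomial in the Taylor series of $F$ that omits a variable has the same two averages. Applying Cauchy's estimates to the remaining monomials,
\begin{equation}\label{cauchy}
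\Big|\frac{\Per(\Omega_\phi)}{\sqrt n}-\E R\Big|\leq\frac{11}4\Big(\frac{32}{15}\cdot\frac{8.04q}{1-8.04q}\Big)^n\leq\frac{11}4(17.2q)^n\leq\frac{8\cdot10^{-5}q^2}{n-1}.
\end{equation}

Next, Lemma \ref{moments} gives $\E R^2=\kappa+(1-\kappa)/(n-1)^2$. For real $\zeta$ with $\max_j|\zeta_j|\leq2.01q$,
$$\frac{\partial R}{\partial\zeta_j}=\frac{\lambda(1+\lambda\zeta_j)}{nR}\geq\frac{1-7q}{n-1}.$$
The variables $\E[R\mid X_j]-\E R$ are projections of $R-\E R$ onto mutually orthogonal subspaces. Therefore
$$\Var R\geq\sum_{j=1}^n\Var\E[R\mid X_j]\geq\frac{n(1-7q)^2}{(n-1)^2}\,\kappa(1-\kappa).$$
Subtracting, $(\E R)^2\leq\kappa-(1-23q)(1-\kappa)/(n-1)$. Hence $\E R\leq\sqrt\kappa\,(1-(1-26q)q^2/(n-1))$, and \eqref{cauchy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Lemmas \ref{lower} and \ref{upper} give the formula for $I_n$. The limit and \eqref{ratio} follow from \eqref{perB}, since $|\sqrt\kappa-1+q^2|\leq4q^3$ and $1\leq\vartheta_n(0)\leq1+2.001q^n$.
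\end{proof}

\begin{remark}\label{rkrobust}
Let $\nu:=(|N_1|,\ldots,|N_n|)$ and $V:=(V_1,\ldots,V_n)$. By \eqref{Ubound}, $|\sqrt nV_i-1|\leq6q$. Using \eqref{calib},
$$1-\frac{\|N\|_1}{\sqrt n}=\frac12\Big\|\nu-\frac{(1,\ldots,1)}{\sqrt n}\Big\|_2^2\leq\|\nu-V\|_2^2+36q^2\leq2(1-\langle V,\nu\rangle)+36q^2.$$
So Lemma \ref{lower} also gives, for $n\geq3$,
$$\Per(\Omega)\geq(1-2\cdot10^{-16})\Per(B)+\frac13\int_{\partial\Omega}\Big(1-\frac{\|N\|_1}{\sqrt n}\Big)\gamma_n\,dx.$$
Among sets of finite surface area, the coefficient $\frac13$ cannot be raised to $1$. Indeed, the checkerboard $\{\sin\pi x_1\prod_{j\geq2}\cos\pi x_j\geq0\}$ has $\int_{\partial\Omega}\|N\|_1\gamma_n=p(0)+(n-1)p(\frac12)$, and $p(\frac12)<1-5\cdot10^{-9}$.
\end{remark}

\section{Euclidean Version of the Noise Stability Conjecture}

We use the following form of the rearrangement inequality on the circle \cite{BT,FL}. If $K$ is a bounded even function on $\R/2\Z$ that is nonincreasing on $[0,1]$, then arcs maximize $\int_A\int_AK(x-y)dxdy$ among sets $A$ of a given measure.

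\begin{lemma}\label{circle}
Let $h\colon\R\to\{-1,1\}$ be antiperiodic. Let $t>0$, $z:=e^{-\pi^2t}$, and $0\leq c\leq z\prod_{j\geq1}(1-z^{8j})^3$. Then
$$\sum_{k\in\Od}e^{-\pi^2k^2t}|\widehat h(k)|^2\leq1-2\sigma(t)-2c\Big(\frac4{\pi^2}-|\widehat h(1)|^2\Big).$$
Moreover $|\widehat h(1)|\leq2/\pi$, with equality only for translates of $\sq$.
\end{lemma}
\begin{proof}
By \eqref{jac2}, $K(x):=\sum_{k\in\Od}z^{k^2}e^{\pi ikx}-2c\cos\pi x$ is an odd power series in $\cos\pi x$ with nonnegative coefficients. So $K$ is nonincreasing on $[0,1]$. The set $A:=\{h=1\}\subseteq\R/2\Z$ has measure $1$, and
$$\int_A\int_AK(x-y)dxdy=\sum_{k\in\Od}z^{k^2}|\widehat h(k)|^2-2c|\widehat h(1)|^2.$$
This quantity is therefore largest when $h=\sq$, which is the first assertion. The second holds because $|\widehat h(1)|=\int_0^1h(x)\sin(\pi(x+\theta))dx$ for some $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
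Let $f=f_\Omega$. By Parseval's identity and the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
1-2\ES_t(\Omega)=\sum_{k\in\Od^n}\prod_{i=1}^ne^{-\pi^2k_i^2t}|\widehat f(k)|^2\leq\frac1n\sum_{i=1}^n\sum_{k\in\Od^n}e^{-\pi^2k_i^2nt}|\widehat f(k)|^2.
\end{equation}
The $i$th inner sum is the average of $\sum_{l\in\Od}e^{-\pi^2l^2nt}|\widehat h(l)|^2$ over the restrictions $h$ of $f$ to lines in the direction $e_i$. By Lemma \ref{circle} it is at most $1-2\sigma(nt)$. Both steps are equalities for translates of periodic half spaces.

Conversely, suppose equality holds. By \eqref{amgm}, $\widehat f$ is supported where $|k_1|=\cdots=|k_n|$. By Lemma \ref{circle} with $c>0$, we have $f(x)=\sq(x_1+\theta(x_2,\ldots,x_n))$ for some function $\theta$. Taking the first Fourier coefficient in $x_1$ shows that $e^{\pi i\theta}$ is a trigonometric polynomial with frequencies in $\{-1,1\}^{n-1}$. It has only one term, since otherwise its lexicographically extreme terms would produce a nonconstant term in $|e^{\pi i\theta}|^2$. So, modulo $2$, $\theta$ is a constant plus $\pm x_2\pm\cdots\pm x_n$.
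\end{proof}

\section{The Conjectures in the Plane}

Let $\Omega\subseteq\R^2$ be periodic and let $f=f_\Omega$. We use the coordinates $u=x_1-x_2$ and $v=x_1+x_2$, so that $\partial_v=\frac12(\partial_1+\partial_2)$ and $f_B=\sq(v)$. Integrals with respect to $x$ are taken over the unit square, and their integrands are $\Z^2$-periodic. We write $\dz{v}$ for the distance from $v$ to $\Z$.

Since $f$ is odd, the part of its Fourier series with $k\in\{-1,1\}^2$ has the form $\frac4\pi(\alpha\sin\pi v+\alpha'\sin\pi u)$. After reflecting $x_2$ and taking complements if necessary, we may assume $\alpha\geq|\alpha'|$. We measure the distance from $\Omega$ to $B$ by
$$\eta:=\int_S\dz{v}\,dx,\qquad S:=\Omega\triangle B.$$

For $t\geq1/240$, put $y:=e^{-8\pi^2t}$ and $\mu(t):=\min\{(1-y)^2,(1-y^2-y^4)^3\}$. The function $\mu$ is increasing, and
\begin{equation}\label{mu}
\mu(1/240)\geq0.009,\qquad\mu(1/135)\geq0.19,\qquad\mu(1/4)\geq0.99.
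\end{equation}

\begin{lemma}[\textbf{Euclidean Stability}]\label{stab}
If $t\geq1/240$, then
$$\ES_t(\Omega)-\ES_t(B)\geq1.19\,\mu(t)e^{-2\pi^2t}\eta.$$
\end{lemma}
\begin{proof}
Put $\lambda_k:=e^{-\pi^2k^2t}$, $c:=\mu(t)\lambda_1^2$, and $a_k:=\lambda_k^2-c1_{|k|=1}$. Since $c\leq(\lambda_1-\lambda_3)^2$,
$$\lambda_k\lambda_l\leq\tfrac12(a_k+a_l)+c1_{|k|=|l|=1},\qquad k,l\in\Od.$$
Multiply by $|\widehat f(k,l)|^2$ and sum. Euler's pentagonal number theorem gives $\prod_j(1-y^{2j})\geq1-y^2-y^4$. So Lemma \ref{circle} applies on coordinate lines, at time $2t$ and with this $c$. We obtain
\begin{equation}\label{stab1}
\ES_t(\Omega)-\sigma(2t)\geq\frac{4c}{\pi^2}(1-\alpha^2-\alpha'^2).
\end{equation}

We claim that $1-\alpha^2-\alpha'^2\geq0.47(1-\alpha)$. We may assume $\alpha>0$. Put $z:=(\alpha'/\alpha)^2\in[0,1]$. For $|w|\leq1$, the mean of $|\sin\pi v+w|$ over $v$ is
$$\frac2\pi\Big(1+\int_0^w\arcsin s\,ds\Big)\leq\frac2\pi\Big(1+\Big(\frac\pi2-1\Big)w^2\Big),$$
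because $\arcsin$ has nonnegative Taylor coefficients. Hence
$$\frac2\pi\alpha^2(1+z)=\int f\cdot(\alpha\sin\pi v+\alpha'\sin\pi u)\,dx\leq\int|\alpha\sin\pi v+\alpha'\sin\pi u|\,dx\leq\frac2\pi\alpha(1+0.29z).$$
So $\alpha\leq\alpha_z:=(1+0.29z)/(1+z)$. The concave function $s\mapsto1-(1+z)s^2-0.47(1-s)$ is positive at $0$. At $\alpha_z$ it equals $z(0.0863-0.0841z)/(1+z)\geq0$. The claim follows.

Finally, $\frac2\pi(1-\alpha)=\int(f_B-f)\sin\pi v\,dx=2\int_S|\sin\pi v|\,dx\geq4\eta$. So the right side of \eqref{stab1} is at least $3.76\,c\eta/\pi\geq1.19\,c\eta$.
\end{proof}

Call $A$ a \emph{weight} if it is smooth, $\Z^2$-periodic in $x$, and even in $v$ about every integer. Let $d$ be the vector with $(u,v)$-coordinates $(a,b)$. For any function $h$, write $h^\pm(x):=h(x\pm d/2)$. Define $D_A(a,b)$ to be the average of
\begin{equation}\label{Ddef}
\int A\cdot\big(1_{f^+\neq f^-}-1_{f_B^+\neq f_B^-}\big)dx
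\end{equation}
and the same expression with $-a$ in place of $a$. It is linear in $A$ and even in $b$.

\begin{lemma}\label{shift}
Let $A$ be a weight.
\begin{itemize}
\item[(i)] Let $(a,b)$ be random, let $b$ have density $g$, and let $J\subseteq\R$. If $\sum_{k\in\Z}(g1_J)(w+k)\leq G$ for all $w$, then
$$\E\big[|D_A(a,b)|;\,b\in J\big]\leq\big(8\|A\|_\infty+2\|\partial_vA\|_\infty\big)G\eta.$$
\item[(ii)] If $A\geq0$ and $|b|\leq1/2$, then
$$D_A(a,b)\geq-\big(4\pi^2\|A\|_\infty+4\pi\|\partial_vA\|_\infty+\|\partial_v^2A\|_\infty\big)|b|\eta.$$
\item[(iii)] If $m$ is a positive integer and $m|b|\leq1$, then $D_1(ma,mb)\leq mD_1(a,b)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\bar A(u,v):=\frac12(A(u+\frac a2,v)+A(u-\frac a2,v))$. This is again a weight.

(i) The bracket in \eqref{Ddef} equals $f_B^+f_B^-|1_S^+-1_S^-|$. Let $S_0:=S\cap\{2\dz v<\dz b\}$. Replacing $S$ by $S_0$ changes the integral by at most $2\|A\|_\infty\int1_{S\setminus S_0}dx$. The points $x\pm d/2$ cannot both lie in $S_0$, so $|1_{S_0}^+-1_{S_0}^-|=1_{S_0}^++1_{S_0}^-$. Also $\sq(v-b)=-\sq(v+b)$ on $S_0$. After a change of variables and averaging over $\pm a$, the modified integral becomes
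$$\int_{S_0}\sq(v)\sq(v+b)\big[\bar A(u,v+\tfrac b2)-\bar A(u,v-\tfrac b2)\big]dx.$$
The last bracket vanishes for $v\in\Z$, so its absolute value is at most $2\|\partial_vA\|_\infty\dz v$. Thus
$$|D_A(a,b)|\leq2\|A\|_\infty\int_S1_{\dz b\leq2\dz v}\,dx+2\|\partial_vA\|_\infty\eta.$$
Now use $\P(b\in J,\,\dz b\leq2\dz v)\leq4G\dz v$ and $\P(b\in J)\leq G$.

(ii) Assume $b>0$. Let $\zeta$ be the antiperiodic function equal to $1$ on $[-\frac14,\frac14]$ and to $\sin2\pi v$ on $[\frac14,\frac34]$. It is $C^{1,1}$ and even about every integer, with $|\zeta^{(j)}|\leq(2\pi)^j$ for $j\leq2$. We have $1_{f^+\neq f^-}\geq\frac12\zeta(v)(f^+-f^-)$. For $f_B$ this is an equality, since $f_B^+\neq f_B^-$ forces $\dz v\leq\frac14$. With $\Gamma:=\zeta\bar A$, it follows that
$$D_A(a,b)\geq\frac12\int(f-f_B)\big[\Gamma(u,v-\tfrac b2)-\Gamma(u,v+\tfrac b2)\big]dx.$$
The bracket vanishes for $v\in\Z$, so its absolute value is at most $b\|\partial_v^2\Gamma\|_\infty\dz v$. Since $|f-f_B|=2\cdot1_S$, the product rule gives (ii).

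(iii) By the triangle inequality, $\int1_{f(x+md)\neq f(x)}dx\leq m\int1_{f(x+d)\neq f(x)}dx$. For $f_B$, both sides equal $m|b|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Let $W(x):=\vartheta_{(1+\rho)/2}(x_1)\vartheta_{(1+\rho)/2}(x_2)$ and $\delta:=4.01r$. Reflection in the line $v=k$ is the map $x\mapsto(k-x_2,k-x_1)$, so $W$ is a weight. By \eqref{theta}, $\|\partial_v^j(W-1)\|_\infty\leq\pi^j\delta$ for $j=0,1,2$. Let $a,b$ be independent centered Gaussians of variance $4\tau$. By \eqref{mid},
$$\NS_\rho(\Omega)-\NS_\rho(B)=\E D_W(a,b),\qquad\ES_{m^2\tau}(\Omega)-\ES_{m^2\tau}(B)=\E D_1(ma,mb).$$
It suffices to bound $\E D_W$ below by a positive multiple of $\eta$.

\emph{Case 1: $1/240\leq\tau\leq1/2$.} Apply Lemma \ref{stab} to $\E D_1$. Apply Lemma \ref{shift}(i) to $W-1$, with $J=\R$ and $G=1+(8\pi\tau)^{-1/2}$. This gives
$$\E D_W\geq e^{-2\pi^2\tau}\Big(1.19\,\mu(\tau)-58\big(1+0.2\tau^{-1/2}\big)qe^{3\pi^2\tau}\Big)\eta.$$
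The subtracted term is at most $0.002$ when $\tau\leq1/4$, and at most $0.6$ when $\tau\geq1/4$. By \eqref{mu}, the coefficient of $\eta$ is positive.

\emph{Case 2: $\tau<1/240$.} Let $m$ be the largest integer with $t:=m^2\tau\leq1/60$. Then $m\geq2$ and $t\geq1/135$. So Lemma \ref{stab} gives $\E D_1(ma,mb)\geq0.16\eta$.

The variable $mb$ has variance $4t\leq1/15$. Its density $g$ therefore satisfies
$$g(w)\leq g_0(w):=\sqrt{15/(2\pi)}\,e^{-15w^2/2}\quad(|w|\geq1),\qquad\sum_{k\geq1}g_0(k)\leq\omega:=0.00086.$$
Write $W=(1-\delta)+A$, so that $0\leq A\leq2\delta$. We have the four estimates
\begin{align*}
m\,\E[D_1;\,|b|\leq1/m]&\geq\E[D_1(ma,mb);\,|mb|\leq1]\geq(0.16-16\omega)\eta,\\
m\,\E[D_1;\,1/m<|b|\leq1/2]&\geq-4\pi^2\eta\,\E[|mb|;\,|mb|>1]=-32\pi^2t\,g(1)\eta\geq-6\omega\eta,\\
m\,\E[D_A;\,|b|\leq1/2]&\geq-13\pi^2\delta\eta\,\E|mb|\geq-10^{-5}\eta,\\
m\,\E[D_W;\,|b|>1/2]&\geq-18\eta\sum_{k\geq0}m^2g_0\big(m(k+\tfrac12)\big)\geq-72\omega\eta.
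\end{align*}
The first uses part (iii) of Lemma \ref{shift}, and then part (i) with $G=2\omega$. The second and third use part (ii). The fourth uses part (i), and the fact that each summand decreases in $m\geq2$.

Multiply the first two estimates by $1-\delta$ and add all four. The result is $m\,\E D_W\geq0.07\eta$. Since $1/m\geq\sqrt{60\tau}$,
\begin{equation}\label{planar}
\NS_\rho(\Omega)-\NS_\rho(B)\geq\tfrac12\sqrt\tau\,\eta.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
Ledoux's inequality \cite{L} states that
$$\NS_\rho(\Omega)\leq\sqrt{2/\pi}\,\arccos(\rho)\Per(\Omega).$$
It extends to all sets of finite surface area by mollification. By \eqref{mid} and \eqref{perB}, $\NS_\rho(B)/\sqrt\tau\to(2/\sqrt\pi)\Per(B)$ as $\tau\to0$. Dividing \eqref{planar} by $\sqrt\tau$ and letting $\tau\to0$ gives $\Per(\Omega)\geq\Per(B)+\sqrt\pi\,\eta/4$.
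\end{proof}

\section{Counterexamples to the Noise Stability Conjecture}

The quadratic form $h\mapsto\E h(X)h(X')$ is positive semidefinite, since it has eigenvalue $\rho^j$ on Hermite polynomials of degree $j$. We use this fact here and in the next section.

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $f_\epsilon:=f_{\Omega_\phi}$ and $\Psi(\epsilon):=\E f_\epsilon(X)f_B(X')$. Positivity of the form at $f_\epsilon-f_B$ gives
$$\E f_\epsilon(X)f_\epsilon(X')-\E f_B(X)f_B(X')\geq2(\Psi(\epsilon)-\Psi(0)).$$
So it suffices to show that $\Psi'(0)>0$.

Let $\Sigma:=\sum_jX_j$, let $g$ be its density, and let $a:=\pi^2n(1-\rho^2)/2$. Then
$$\E[f_B(X')\mid X]=h(\rho\Sigma),\qquad h(y):=\frac4\pi\sum_{l\in\Od,\,l>0}\frac{e^{-al^2}}l\sin\pi ly.$$
Fix the component of $X$ orthogonal to $(1,\ldots,1)$. For $|\epsilon|<1/(4\pi)$, the quantity $\sum_j\phi(X_j)$ is a function of $\Sigma$ with derivative at least $1/2$. It takes each value $m\in\Z$ at one point, where $f_\epsilon$ jumps by $2(-1)^m$. As $\epsilon$ varies, this point moves with speed at most $2n$, and its velocity at $\epsilon=0$ is $\sum_j\sin2\pi X_j$. Also
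$$\E[\sin2\pi X_j\mid\Sigma=m]=q^{1-1/n}\sin(2\pi m/n),\qquad h(\rho m)=-(-1)^mh(\tau m).$$
Dominated convergence now gives
\begin{equation}\label{firstvar}
\Psi'(0)=2nq^{1-1/n}\sum_{m\in\Z}g(m)\sin\Big(\frac{2\pi m}n\Big)h(\tau m)=\frac{4n}\pi q^{1-1/n}\sum_{l\in\Od,\,l>0}\frac{e^{-al^2}}lF\Big(\frac{l\tau}2\Big),
\end{equation}
where
$$F(y):=\Theta(y-\tfrac1n)-\Theta(y+\tfrac1n),\qquad\Theta(y):=\sum_{m\in\Z}g(m)e^{2\pi imy}=\sum_{k\in\Z}e^{-2\pi^2n(y-k)^2}.$$

We have $0<\Theta\leq2$, and $\Theta$ is a multiple of \eqref{jac1} with $z=e^{-1/(2n)}$. For $0\leq y\leq1/2$,
$$\cos2\pi(y-\tfrac1n)-\cos2\pi(y+\tfrac1n)=2\sin(2\pi y)\sin(2\pi/n)\geq0.$$
So every factor of \eqref{jac1} is at least as large at $y-\frac1n$ as at $y+\frac1n$. Hence the terms of the last sum in \eqref{firstvar} with $l\tau\leq1$ are nonnegative. For $l=1$, we keep the gain from the first factor. Since $n\geq3$, we have $\sin(2\pi/n)\geq2/n$ and $|\frac\tau2-\frac1n|\leq\frac13$, so
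$$F(\tau/2)\geq\frac{4z}{(1+z)^2}\sin(\pi\tau)\sin\Big(\frac{2\pi}n\Big)\Theta\Big(\frac\tau2-\frac1n\Big)\geq\frac{3\tau}ne^{-2\pi^2n/9}.$$
If $l\tau>1$, then $l\geq3$ and $a(l^2-1)\geq\frac34\pi^2n\tau\cdot\frac89l^2\geq\frac23\pi^2nl$. Therefore
$$\sum_{l\in\Od,\,l>1/\tau}\frac{e^{-a(l^2-1)}}l\Big|F\Big(\frac{l\tau}2\Big)\Big|\leq2\tau\sum_{l\geq3}e^{-2\pi^2nl/3}\leq3\tau e^{-2\pi^2n}<F(\tau/2).$$
Thus $\Psi'(0)>0$.
\end{proof}

\section{Corrected Versions of the Noise Stability Conjecture}

For a function $h$ of one variable, put $\mathcal E(h):=\frac12\E(h(X_1)-h(X_1'))^2$. The following lemma turns a lower bound for $\mathcal E$ into a lower bound for $\NS_\rho$ in every dimension.

\begin{lemma}[\textbf{Tensorization}]\label{tensor}
Let $\phi$ be as in the definition of $\Omega_\phi$, and let $0<m<1$ satisfy $m\phi'\leq p$. Let $T>0$ be a random variable, and put $\mu_k:=\E e^{-\pi^2k^2T}$. Suppose that every antiperiodic $h\in L^2_{\mathrm{loc}}(\R)$ satisfies
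\begin{equation}\label{hyp}
\mathcal E(h)\geq m\sum_{k\in\Od}(1-\mu_k)\big|\widehat{h\circ\phi^{-1}}(k)\big|^2.
\end{equation}
Let $T_1,\ldots,T_n$ be independent, each equal to a copy of $T$ with probability $m$ and to $0$ otherwise. Then $\NS_\rho(\Omega)\geq\E\sigma(T_1+\cdots+T_n)$ for every periodic $\Omega\subseteq\R^n$.
\end{lemma}
\begin{proof}
On antiperiodic functions of one variable, consider the bounded quadratic forms
$$Q(h):=\E h(X_1)h(X_1'),\qquad Q_1(h):=\sum_{k\in\Od}\mu_k\big|\widehat{h\circ\phi^{-1}}(k)\big|^2,\qquad Q_0(h):=\int_0^1h^2\,\frac{p-m\phi'}{1-m}.$$
The weight in $Q_0$ is a probability density. Since $\mathcal E(h)=\int_0^1h^2p-Q(h)$, hypothesis \eqref{hyp} says that $Q\leq mQ_1+(1-m)Q_0$. Tensor products preserve the order of positive semidefinite forms, so
$$1-2\NS_\rho(\Omega)=Q^{\otimes n}(f_\Omega)\leq\big(mQ_1+(1-m)Q_0\big)^{\otimes n}(f_\Omega).$$
Expand the right side, and consider a tensor product containing $j\geq1$ copies of $Q_1$. Its value is an average, over the other $n-j$ coordinates, of sums $\sum_{k\in\Od^j}\mu_{k_1}\cdots\mu_{k_j}|\widehat g(k)|^2$ with $g\colon\R^j\to\{-1,1\}$ antiperiodic. We have $\mu_{k_1}\cdots\mu_{k_j}\leq\frac1j\sum_i\mu_{k_i}^j$. Also $\mu_k^j=\E e^{-\pi^2k^2S_j}$, where $S_j$ is a sum of $j$ independent copies of $T$. As in the proof of Theorem \ref{thm4}, Lemma \ref{circle} bounds the value by $1-2\E\sigma(S_j)$. For $j=0$ the value is $1=1-2\sigma(0)$. Averaging over the binomial distribution of $j$ proves the lemma.
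\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
Take $\phi(x)=x$, $T=\tau$ and $m=1-2.001r$. By \eqref{theta}, both $p$ and the density of $M_1$ modulo $1$ are at least $m$. So \eqref{mid} gives $\mathcal E(h)\geq\frac m2\E\int_0^1(h(x+Z_1)-h(x))^2dx$, which is \eqref{hyp}. Since $\sigma$ is concave and $\sigma(0)=0$, we have $\sigma(j\tau)\geq\frac jn\sigma(n\tau)$ for $0\le j\le n$. Lemma \ref{tensor} therefore gives $\NS_\rho(\Omega)\geq m\sigma(n\tau)$.

The density of $\sum_jM_j$ modulo $1$ is $\vartheta_{n(1+\rho)/2}$. So \eqref{theta} gives $|\NS_\rho(B)/\sigma(n\tau)-1|\leq2.001r^n$, and the result follows.
\end{proof}

For part (b) we need two more lemmas. Below, $\|\cdot\|$ is the norm of $L^2(\gamma_1)$.

\begin{lemma}\label{smooth}
Let $\tau':=\tau/(1+2\tau)$. For every antiperiodic $h\in L^2_{\mathrm{loc}}(\R)$, there is an antiperiodic $g\in H^1_{\mathrm{loc}}(\R)$ with $\|h-g\|^2+\tau'\|g'\|^2\leq\mathcal E(h)$.
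\end{lemma}
\begin{proof}
Let $h=\sum_jh_j$ be the Hermite expansion, and put $G:=\sum_jh_j/(1+j\tau)$. Since $\rho^j\leq1/(1+j\tau)$,
$$\|h-G\|^2+\tau\|G'\|^2=\sum_j\frac{j\tau}{1+j\tau}\|h_j\|^2\leq\sum_j(1-\rho^j)\|h_j\|^2=\mathcal E(h).$$
The orthogonal projection onto antiperiodic functions is
$$\Pi G(x)=\sum_{k\in\Z}(-1)^kw_k(x)G(x+k),\qquad w_k(x):=\gamma_1(x+k)/p(x).$$
Let $g:=\Pi G$, so that $\|h-G\|^2=\|h-g\|^2+\|G-g\|^2$. Since $\sum_kw_k'=0$,
$$g'(x)=\Pi(G')(x)+\sum_kw_k'(x)\big((-1)^kG(x+k)-g(x)\big).$$
The sum $\sum_k(w_k')^2/w_k$ is the variance of $x+k$ under the probability weights $w_k(x)$. So it is at most $\sum_kw_k(x)(x+k)^2=1+p''(x)/p(x)\leq2$. Two applications of the Cauchy-Schwarz inequality give
$$\|g'\|^2\leq\big(\|G'\|+\sqrt2\,\|G-g\|\big)^2\leq(\tau^{-1}+2)\big(\tau\|G'\|^2+\|G-g\|^2\big).$$
The lemma follows.
\end{proof}

\begin{lemma}\label{sigma}
If $0<t_1\leq t_2$, then $\sigma(t_2)\leq\sigma(t_1)\exp(\pi^{-2}(t_1^{-1}-t_2^{-1}))$. If $S\geq0$ is a random variable with mean $t>0$, then $\E\sigma(S)\geq(1-t^{-2}\Var S)\sigma(t)$.
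\end{lemma}
\begin{proof}
Applying $x^2\leq e^x-1$ termwise gives $\pi^2t^2\sigma'(t)\leq\sigma(t)$, which proves the first assertion. For $\lambda,x\geq0$, Taylor's formula gives
$$e^{-\lambda x}-e^{-x}+(\lambda-1)xe^{-x}=(\lambda-1)^2x^2\int_0^1(1-s)e^{-x(1-s+s\lambda)}ds\leq(\lambda-1)^2(1-e^{-x}),$$
since the integral is largest at $\lambda=0$. Take $\lambda=S/t$ and $x=\pi^2k^2t$, take expectations, and sum with the weights $2/(\pi^2k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
Let $\phi=\phi_*$, so that $p\phi'=\kappa$.

\emph{Lower bound.} Take $m=2/3$, and let $T$ be exponential with mean $\kappa\tau'/m$. Let $h,g$ be as in Lemma \ref{smooth}, and put $\tilde h:=h\circ\phi^{-1}$ and $\tilde g:=g\circ\phi^{-1}$. Then
$$\|h-g\|^2\geq m\int_0^1(\tilde h-\tilde g)^2,\qquad\|g'\|^2=\kappa\int_0^1(\tilde g')^2.$$
With $c_k:=\kappa\tau'\pi^2k^2$, we have $m|z-w|^2+c_k|w|^2\geq\frac{mc_k}{m+c_k}|z|^2=m(1-\mu_k)|z|^2$ for all complex $z,w$. Applied to the Fourier coefficients of $\tilde h$ and $\tilde g$, this proves \eqref{hyp}.

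The sum $T_1+\cdots+T_n$ has mean $\kappa n\tau'$ and variance $\frac2n(\kappa n\tau')^2$. Since $1/\tau'-1/\tau=2$, Lemmas \ref{tensor} and \ref{sigma} give
$$\NS_\rho(\Omega)\geq(1-2/n)\sigma(\kappa n\tau')\geq(1-3/n)\sigma(\kappa n\tau).$$

\emph{Upper bound.} Here $C$ denotes absolute constants. Put $\Delta_j:=\phi(X_j)-\phi(X_j')$ and $\Lambda_j:=\frac12(\phi(X_j)+\phi(X_j'))$, and let $\Delta,\Lambda$ be their sums over $j$. The variables $\Lambda\pm\Delta/2$ have bounded densities modulo $2$, so we may expand $\sq(\Lambda\pm\Delta/2)$ in $L^2$. This gives
$$\NS_\rho(\Omega_\phi)=\frac14\E\big(\sq(\Lambda+\tfrac\Delta2)-\sq(\Lambda-\tfrac\Delta2)\big)^2=\frac4{\pi^2}\sum_{k,l\in\Od}\frac{c_{kl}}{kl},$$
where $c_{kl}:=\E[\sin(\pi k\Delta/2)\sin(\pi l\Delta/2)e^{\pi i(k-l)\Lambda}]$.

The squared Hermite coefficients of $e^{\pi ik\phi}$ form a probability distribution on the degrees, with mean $\pi^2k^2\|\phi'\|^2=\pi^2k^2\kappa$. By Jensen's inequality, $\E e^{\pi ik\Delta_1}\geq\rho^{\pi^2k^2\kappa}$. Hence $c_{kk}\leq\frac12(1-\rho^{\pi^2k^2\kappa n})$, and the terms with $k=l$ contribute at most $\sigma(\kappa n\log(1/\rho))$. Since $1/\tau-1/\log(1/\rho)\leq1$, Lemma \ref{sigma} bounds this by $(1+1/n)\sigma(\kappa n\tau)$.

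For $k\neq l$, consider the vector field
$$L:=p(X_1)\partial_{X_1}+p(X_1')\partial_{X_1'}=\tfrac12\big(p(X_1)+p(X_1')\big)\partial_{M_1}+\big(p(X_1)-p(X_1')\big)\partial_{Z_1}.$$
It satisfies $L\Delta_1=0$ and $L\Lambda_1=\kappa$. Let $H:=e^{i\theta\Delta_1+\pi i(k-l)\Lambda_1}$, with $\theta\in\R$. Gaussian integration by parts in $M_1$ and $Z_1$ gives
$$\pi|k-l|\kappa\,|\E H|=|\E LH|\leq\|p\|_\infty\frac{\E|M_1|}{\Var M_1}+3\|p'\|_\infty\leq0.93<\kappa.$$
Expand the sines in $c_{kl}$ into exponentials and use independence. This gives $|c_{kl}|\leq(\pi|k-l|)^{-n}$. We also have $|c_{kl}|\leq\frac{\pi^2}4|kl|\,\E\Delta^2\leq8|kl|n\tau$. Since $|kl|\geq\min(k^2,l^2)$, each even $j\neq0$ satisfies
$$\sum_{k-l=j}\frac{|c_{kl}|}{|kl|}\leq2\sum_{k\in\Od}\min\Big(8n\tau,\frac{(\pi|j|)^{-n}}{k^2}\Big)\leq C(\pi|j|)^{-n/2}\min(\sqrt{n\tau},1).$$
For $n\geq3$, the sum over $j$ is at most $C2^{-n}\min(\sqrt{n\tau},1)$. The terms of $\sigma(t)$ with $k^2t\geq1$ show that $\min(\sqrt t,1)\leq C\sigma(t)$. So the terms with $k\neq l$ contribute at most $C2^{-n}\sigma(\kappa n\tau)$, which completes the proof.
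\end{proof}

\begin{remark}
In high dimensions $\Omega_{\phi_*}$ is far from every periodic half space $B'$. Since $\phi_*$ is not linear, $|\E e^{\pi i(k\phi_*(X_1)+lX_1)}|<1$ for all $k,l\in\Od$. Approximating $\sq$ in $L^2$ by trigonometric polynomials and using independence, we get $\max_{B'}|\E f_{\Omega_{\phi_*}}(X)f_{B'}(X)|\to0$ as $n\to\infty$. So an asymptotically optimal periodic set can be asymptotically uncorrelated with all of the conjectured optimizers.
\end{remark}

\end{document}
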